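\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\ipc}{\mathsf{IPC}}
\newcommand{\iqc}{\mathsf{IQC}}
\newcommand{\qsfour}{\mathsf{QS4}}
\newcommand{\QGrz}{\mathsf{QGrz}}
\newcommand{\mipc}{\mathsf{MIPC}}
\newcommand{\ms}{\mathsf{MS4}}
\newcommand{\mpipc}{\mathsf{M^+IPC}}
\newcommand{\mpgrz}{\mathsf{M^+Grz}}
\newcommand{\BD}{\mathsf{BD}}
\newcommand{\grz}{\mathsf{grz}}
\newcommand{\cas}{\mathsf{cas}}
\newcommand{\ti}{\mathsf{ti}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\coh}{\mathsf{coh}}
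\newcommand{\fin}{\mathsf{fin}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\IL}{IL}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title{A Blok--Esakia theorem in the predicate setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esakia's theorem and the Blok--Esakia theorem are known to fail for the one-variable fragment of intuitionistic predicate calculus. We prove versions of both, in the full predicate language, for the logics that admit a rank function on worlds. These include the logic of every class of Noetherian posets with constant domains, the logic of every class of finite posets, and a calculus whose one-variable fragment is the amended monadic calculus $\mpipc$. For predicate logics of finite depth, both theorems hold in their original form. We also show that the Blok--Esakia theorem fails for Noetherian posets with expanding domains, and for extensions of $\mpipc$.
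\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The G\"odel translation identifies the intuitionistic propositional calculus $\ipc$ with a fragment of $\mathsf{S4}$ \cite{MT48}. Two theorems describe its effect on propositional logics in general. By Esakia's theorem \cite{Esa79}, every superintuitionistic logic has a greatest modal companion, obtained by adding the Grzegorczyk axiom to its translation. By the Blok--Esakia theorem \cite{Blo76,Esa76}, passing to this companion is an isomorphism from the lattice of superintuitionistic logics onto the lattice of normal extensions of $\mathsf{Grz}$ (see \cite[Sec.~9.6]{CZ97}).

In the presence of quantifiers, the known results are mostly negative. Bezhanishvili and Carai showed that both theorems fail for $\mipc$, the one-variable fragment of the intuitionistic predicate calculus $\iqc$ \cite{BC24a,BC24b}. In \cite{BC24b} they also explain that earlier claims about the full predicate language rest on the Flagg--Friedman translation \cite{FF86}, which is not faithful \cite{Ino92}, and they propose looking for additional axioms that restore the theory. They later did this for one monadic logic: the extension $\mpipc$ of $\mipc$ by Casari's axiom has a greatest modal companion \cite{BC25}. Their proof depends on the finite model property, which is not available for the predicate calculi. We know of no earlier Blok--Esakia theorem for predicate logics.

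We prove such a theorem. The Kripke frames of the predicate Grzegorczyk logic $\QGrz$ are based on Noetherian posets, and every world of such a poset has an ordinal rank. We call a logic \emph{ranked} if, roughly, one may assume in proofs that these ranks are named by individuals, and may use induction on the names. This amounts to one axiom and one rule of inference. Our main result (Theorem~\ref{thm:main}) is the following.

\medskip
\noindent\emph{Every ranked superintuitionistic predicate logic $\L$ has a greatest modal companion. It contains $\QGrz$ and equals $\{\varphi:\varphi^\#\in\L\}$ for a polynomial-time translation $(-)^\#$ that does not depend on $\L$. Passing to this companion is an isomorphism between the lattices of ranked superintuitionistic and ranked modal predicate logics.}
\medskip

The theorem and its proof yield the following.
\begin{enumerate}
\item For every class of Noetherian posets with constant domains, the modal logic of the class is the greatest modal companion of its intuitionistic logic. The same holds with expanding domains if all ranks are finite (Corollary~\ref{cor:complete}).
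\item The least ranked logics are recursively enumerable, and their one-variable fragments are the two logics of \cite{BC25} (Proposition~\ref{prop:monadic}).
\item For predicate logics of finite depth, Kripke complete or not, no additional rule is needed, and both classical theorems hold as they stand (Theorem~\ref{thm:depth}).
\end{enumerate}
In the other direction, two countable posets show that the first of these results fails for Noetherian posets with expanding domains (Theorem~\ref{thm:expanding}). We also show that the theorem of \cite{BC25} cannot be strengthened to a Blok--Esakia theorem for extensions of $\mpipc$ (Theorem~\ref{thm:monadic failure}).

The semantic idea is as follows. A modal formula can apply a quantifier to a property that is not persistent, and intuitionistic formulas have no direct way of describing the result. But the worlds of a given rank form an antichain, on which persistence is no restriction. An arbitrary $n$-ary predicate can therefore be stored in a persistent $(n+1)$-ary predicate whose extra argument names a rank. The difficulty is that an arbitrary model may have worlds whose rank has no name, and at these worlds the stored predicate cannot be recovered. The translation of the induction axiom excludes such worlds. Since every companion contains this translation, we control all companions and not only the Kripke complete ones.

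Some of the tools are borrowed. Replacing falsum by a formula is Friedman's device \cite{Fri78}, and reading $\Box$ as a conjunction over such replacements is due to Flagg and Friedman \cite{FF86}. Our translation differs from theirs in that the replacements are indexed by an individual variable, which also enters the atoms. Our rule is in the tradition of Gabbay's irreflexivity rule \cite{Gab81} and the Takeuti--Titani density rule \cite{TT84}. That intuitionistic predicate formulas can exploit the well-foundedness of frames is familiar from non-axiomatizability results such as \cite{Skv06}.

\section{Preliminaries}

Our general reference is \cite{GSS09}. The languages have countably many predicate letters of each arity $n\ge0$, and no equality, function symbols, or constants. We write $A,B,G$ for intuitionistic formulas and $\varphi,\chi,\theta$ for modal formulas. The primitive symbols of the modal language are $\bot,\to,\exists,\Box$.

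\begin{definition}
A \emph{superintuitionistic logic} is a set of intuitionistic formulas that contains $\iqc$ and is closed under modus ponens, generalization, and substitution of formulas for predicate letters. A \emph{modal logic} is a set of modal formulas that contains $\qsfour$ and is closed under these rules and necessitation. The lattice of extensions of a logic $\L$ is denoted by $\Lambda(\L)$.
\end{definition}

We will use the Grzegorczyk and Casari formulas
\begin{align*}
\grz&=\Box(\Box(q\to\Box q)\to q)\to q,\\
\cas&=\forall x\bigl((P(x)\to\forall yP(y))\to\forall yP(y)\bigr)\to\forall yP(y),
\end{align*}
and we put $\QGrz=\qsfour+\grz$. The G\"odel translation $(-)^t$ commutes with $\bot,\wedge,\vee,\exists$ and satisfies
\[
P(\bar x)^t=\Box P(\bar x),\qquad (A\to B)^t=\Box(A^t\to B^t),\qquad(\forall xA)^t=\Box\forall xA^t.
\]

\begin{definition}
For a modal logic $\M$ and a superintuitionistic logic $\L$, let
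\[
\rho\M=\{A:A^t\in\M\},\qquad\tau\L=\qsfour+\{A^t:A\in\L\},\qquad\sigma\L=\tau\L+\grz.
\]
We call $\M$ a \emph{modal companion} of $\L$ if $\rho\M=\L$.
\end{definition}

A \emph{frame} is a quasi-ordered set $(W,\le)$ with nonempty domains $D_w$ such that $D_w\subseteq D_v$ whenever $w\le v$. A \emph{model} interprets the letters classically at each world, and $w\vDash\varphi(\bar a)$ is defined as usual. A model is \emph{intuitionistic} if its atoms are persistent. It is a \emph{model of} $\M$ if all members of $\M$ hold at all worlds under all assignments.

\begin{convention}
In any model we write $w\Vdash A(\bar a)$ for $w\vDash A^t(\bar a)$. This relation is persistent and obeys Kripke's clauses for intuitionistic logic. We often use the same symbol for a variable and its value.
\end{convention}

The next two lemmas are standard. The first item of Lemma~\ref{lem:facts} comes from the canonical model \cite[Ch.~6]{GSS09}, and the other two from the definition of substitution.

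\begin{lemma}\label{lem:facts}
Let $\M$ be a modal logic.
\begin{enumerate}
\item Every formula outside $\M$ fails, under some assignment, at the root of a rooted model of $\M$.
\item If, in a model of $\M$, some letters are reinterpreted by formulas, the result is a model of $\M$.
\item For each model $\K$, the formulas all of whose substitution instances hold everywhere in $\K$ form a modal logic $\Log(\K)$.
\end{enumerate}
\end{lemma}

An intuitionistic theory, in a language enriched by constants, is \emph{saturated} if it is consistent, deductively closed, and has the disjunction and existence properties.

\begin{lemma}\label{lem:saturation}
Let $\Gamma,\Delta$ be countable sets of sentences such that no finite disjunction of members of $\Delta$ follows from $\Gamma$ in $\iqc$. After adding countably many new constants, $\Gamma$ extends to a saturated theory disjoint from $\Delta$.
\end{lemma}

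For a class $\mathcal C$ of frames, $\ML(\mathcal C)$ is the set of modal formulas valid in $\mathcal C$, and $\IL(\mathcal C)=\rho\ML(\mathcal C)$ is its intuitionistic logic. For a class $\mathcal P$ of posets, $\mathcal P^e$ is the class of all frames over members of $\mathcal P$, and $\mathcal P^c$ is the class of those with constant domain.

A poset is \emph{Noetherian} if it has no infinite strictly ascending sequence. Its \emph{rank function} is $\rk(w)=\sup\{\rk(v)+1:v>w\}$. Worlds of equal rank form an antichain. By induction on $\rk(w)$, for each $\beta\le\rk(w)$ there is $v\ge w$ of rank $\beta$.

We need the monadic systems only in Proposition~\ref{prop:monadic} and Theorem~\ref{thm:monadic failure}, and refer to \cite[Sec.~2]{BC24b} for details. The one-variable fragment of $\qsfour$ is the bimodal logic $\ms$. An \emph{$\ms$-frame} $(Y,R,E)$ has a quasi-order $R$ interpreting $\Box$ and an equivalence relation $E$ interpreting $\forall$, such that $xEyRz$ implies $xRuEz$ for some $u$. The amended calculi are $\mpipc=\mipc+\cas$ and $\mpgrz=\ms+\grz+\cas^t$, with $\cas$ written in one variable.

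\begin{theorem}[{\cite[Lem.~4.4, Thms.~4.12 and 6.16]{BBI23}}]\label{thm:BBI}
$\mpgrz$ is a modal companion of $\mpipc$. It is the logic of the finite $\ms$-frames in which $R$ is a partial order and $R\cap E$ is the identity.
\end{theorem}

\section{Ranked logics}\label{sec:ranked}

Let $\prec$ be a binary and $V$ a unary predicate letter, and put
\[
U(c)=\exists d\,(d\prec c\wedge V(d)).
\]
In the intended interpretation, individuals name ordinals, $\prec$ compares them, and $V(c)$ says that the rank of the current world is at most $c$. Then $U(c)$ says that it is less than $c$.

\begin{definition}
The sentence $\rank$ is the conjunction of the universal closures of
\begin{itemize}
\item[(R1)] $c\prec d\vee\neg(c\prec d)$;
\item[(R2)] $\mathrm{Zero}(c)\vee\mathrm{Succ}(c)\vee\mathrm{Lim}(c)$;
\item[(R3)] $U(c)\to V(c)$;
\item[(R4)] $(V(c)\to U(c))\to U(c)$,
\end{itemize}
where
\begin{align*}
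\mathrm{Zero}(c)&=\neg\exists d\,(d\prec c),\\
\mathrm{Succ}(c)&=\exists e\,\bigl(e\prec c\wedge\forall d\,\forall f\,(d\prec c\wedge f\prec d\to f\prec e)\bigr),\\
\mathrm{Lim}(c)&=\exists d\,(d\prec c)\wedge\forall d\,\bigl(d\prec c\to\exists e\,(d\prec e\wedge e\prec c)\bigr).
\end{align*}
For a further unary letter $S$, the \emph{induction axiom} is
\[
\ti\;=\;\rank\wedge\forall c\,\bigl(\forall d\,(d\prec c\to S(d))\to S(c)\bigr)\to\forall c\,(S(c)\vee U(c)).
\]
We read the second conjunct of its antecedent as ``$S$ is progressive.''
\end{definition}

\begin{definition}
In a model, a world $w$ \emph{lies in layer} $c\in D_w$ if $w\Vdash V(c)$ and $w\nVdash U(c)$. A modal formula $\chi(\bar x)$ is \emph{steady} if $\chi(\bar a)$ has the same truth value at $w$ and $v$ whenever $w\le v$ lie in a common layer and $\bar a\in D_w$. An intuitionistic formula is steady if its translation is. We put
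\begin{align*}
\delta(B)&=\forall c\,\forall\bar x\,\bigl(V(c)\to B\vee(B\to U(c))\bigr),\\
\delta_\Box(\chi)&=\Box\forall c\,\forall\bar x\,\bigl(V(c)^t\to\Box(\chi\vee U(c)^t)\vee\Box(\neg\chi\vee U(c)^t)\bigr),
\end{align*}
where $\bar x$ lists the free variables of $B$ or $\chi$ other than $c$.
\end{definition}

In an arbitrary model, a world may lie in several layers or in none, and layers need not be antichains.

\begin{lemma}\label{lem:delta}
Let $r$ be the root of a model.
\begin{enumerate}
\item $r\Vdash\delta(B)$ iff $B(c,\bar a)$ is forced at both or neither of $w,v$ whenever $w\le v$ lie in layer $c$ and $\bar a\in D_w$.
\item If $c$ is not free in $\chi$, then $r\vDash\delta_\Box(\chi)$ iff $\chi$ is steady.
\end{enumerate}
In particular, if $c$ is not free in $B$, then $\qsfour$ proves $\delta(B)^t\leftrightarrow\delta_\Box(B^t)$.
\end{lemma}

\begin{proof}
If $w\Vdash U(c)$, then the consequents in $\delta(B)$ and $\delta_\Box(\chi)$ hold at $w$. If $w$ lies in layer $c$, then the worlds above $w$ that do not force $U(c)$ are exactly those that lie in layer $c$. Both items follow.
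\end{proof}

\begin{definition}\label{def:ranked}
A superintuitionistic logic is \emph{ranked} if it contains $\ti$ and is closed under the rule
\begin{equation}\tag{Rank}
\frac{G\wedge\rank\wedge\delta(B_1)\wedge\dots\wedge\delta(B_m)\wedge V(c)\to A\vee U(c)}{G\to A}.
\end{equation}
A modal logic is \emph{ranked} if it contains $\ti^t$ and is closed under the rule
\begin{equation}\tag{Rank$_\Box$}
\frac{\rank^t\wedge\delta_\Box(\chi_1)\wedge\dots\wedge\delta_\Box(\chi_m)\wedge V(c)^t\to\varphi\vee U(c)^t}{\varphi}.
\end{equation}
Here $\prec,V,c$ may be any letters and variable not occurring in $G,A,B_j$, respectively in $\varphi,\chi_j$.
\end{definition}

Read from the bottom up, the rules say that a refutation can be equipped with ranks so that finitely many given formulas become steady. Ranked logics are closed under intersections. They therefore form complete lattices, which we denote by $\Lambda^r(\iqc)$ and $\Lambda^r(\qsfour)$. The least elements, $\iqc^r$ and $\QGrz^r$, are recursively enumerable.

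\begin{lemma}\label{lem:rho}
If $\M$ is ranked, then so is $\rho\M$.
\end{lemma}

\begin{proof}
Clearly $\ti\in\rho\M$. If the premise of (Rank) is in $\rho\M$, then by Lemma~\ref{lem:delta} the logic $\M$ contains the premise of (Rank$_\Box$) with $\chi_j=B_j^t$ and $\varphi=G^t\to A^t$. This rule and necessitation give $(G\to A)^t\in\M$.
\end{proof}

The next lemma explains the role of $\ti$. In $\ti^t$ we may substitute for $S$ a modal formula that has no intuitionistic counterpart.

\begin{lemma}\label{lem:induction}
Consider a rooted model of a logic containing $\ti^t$ whose root forces $\rank$ and lies in some layer.
\begin{enumerate}
\item Let $\theta$ be a modal sentence. Suppose that $w\vDash\theta$ whenever, for some $c$, we have $w\Vdash V(c)$ and $\theta$ holds at all $v\ge w$ forcing $U(c)$. Then $\theta$ holds everywhere.
\item Every world lies in some layer.
\end{enumerate}
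\end{lemma}

\begin{proof}
(1). Substitute $V(c)^t\to\theta$ for $S(c)$. Then $w\Vdash S(c)$ means that $\theta$ holds at all $v\ge w$ forcing $V(c)$. If $w\Vdash\forall d\,(d\prec c\to S(d))$, then $\theta$ holds at all $v\ge w$ forcing $U(c)$. By assumption it then holds at all $v\ge w$ forcing $V(c)$. Thus $S$ is progressive. Let the root lie in layer $c_0$. By $\ti^t$ it forces $S(c_0)$. Since all worlds force $V(c_0)$, the claim follows.

(2). Apply (1) to $\theta=\exists c\,(V(c)^t\wedge\neg U(c)^t)$. The assumption holds because a world forcing $V(c)$ either forces $U(c)$ or lies in layer $c$.
\end{proof}

\begin{proposition}\label{prop:grz}
Every ranked modal logic contains $\grz$ and $\cas^t$.
\end{proposition}

\begin{proof}
By (Rank$_\Box$) and Lemma~\ref{lem:facts}(1), it suffices to verify both formulas at the root $r$ of a model as in Lemma~\ref{lem:induction} in which $q$ and $\Box P(x)$ are steady. By necessitation, we may omit the outer box of $\cas^t$.

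Let $r\vDash\Box(\Box(q\to\Box q)\to q)$. We apply Lemma~\ref{lem:induction}(1) to $\theta=q$. Suppose that $w\Vdash V(c)$, that $q$ holds at all $v\ge w$ forcing $U(c)$, and that $w\nvDash q$. Then $w$ lies in layer $c$. By steadiness, above $w$ the letter $q$ holds exactly where $U(c)$ is forced. Hence $w\vDash\Box(q\to\Box q)$, and so $w\vDash q$, a contradiction. Therefore $r\vDash q$.

Now let $Z=\forall yP(y)$ and $r\Vdash\forall x((P(x)\to Z)\to Z)$. We take $\theta=Z^t$. Suppose that $w$ forces $V(c)$ and $U(c)\to Z$, and let $v\ge w$ and $a\in D_v$. By steadiness, $v$ forces $P(a)$ or $P(a)\to U(c)$. In the second case it forces $P(a)\to Z$, hence $Z$, hence $P(a)$. Thus $w\Vdash Z$, and the lemma gives $r\Vdash Z$.
\end{proof}

We next describe our main source of ranked logics.

\begin{definition}
A frame is \emph{ample} if it is based on a Noetherian poset, each $D_w$ has at least as many elements as the ordinal $\rk(w)+1$, and either the domain is constant or all ranks are finite.
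\end{definition}

\begin{proposition}\label{prop:ample}
If $\mathcal C$ is a class of ample frames, then $\ML(\mathcal C)$ and $\IL(\mathcal C)$ are ranked.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rho}, it suffices to treat $\ML(\mathcal C)$. We first verify $\ti$. Let $r$ force its antecedent in a model over an ample frame, and let $X=\{c\in D_r:r\nVdash U(c)\}$. We must show that $r\Vdash S(c)$ for $c\in X$. For $c,d\in D_r$, write $d\prec_rc$ if $r\Vdash d\prec c$. By (R3), $X$ is closed under $\prec_r$-predecessors.

Every finite or infinite sequence $c_0\succ_rc_1\succ_r\cdots$ in $X$ yields a sequence $r=r_0<r_1<\cdots$ of the same length with $r_i\nVdash U(c_i)$. Indeed, if $r_i\nVdash U(c_i)$, then $r_i\nVdash V(c_{i+1})$, so $r_i\nVdash U(c_{i+1})$ by (R3). By (R4), some $r_{i+1}\ge r_i$ lies in layer $c_{i+1}$, and necessarily $r_{i+1}\ne r_i$. Thus $\prec_r$ is well founded on $X$.

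Let $S^-(c)=\forall d\,(d\prec c\to S(d))$. We show by $\prec_r$-induction that $r\Vdash S^-(c)$, and hence $r\Vdash S(c)$, for $c\in X$. Suppose first that the domain is constant. If $v\ge r$ forces $d\prec c$, then $d\prec_rc$ by (R1), and so $r\Vdash S(d)$, as required.

Suppose now that all ranks are finite, and use (R2). If $r\Vdash\mathrm{Zero}(c)$, there is nothing to prove. If $r\Vdash\mathrm{Lim}(c)$, there are arbitrarily long $\prec_r$-descending sequences starting at $c$, which is impossible because $\rk(r)$ is finite. Finally, let $r\Vdash\mathrm{Succ}(c)$ with witness $e\prec_rc$, so that $r\Vdash S^-(e)$. If $v\ge r$ forces $d\prec c$, then $v\Vdash\forall f\,(f\prec d\to f\prec e)$. Hence $v\Vdash S^-(d)$, and so $v\Vdash S(d)$. This proves $\ti$.

To verify (Rank$_\Box$), let $\varphi$ fail at a world $r$ of a model over an ample frame. Choose a map $o$ from the set of all individuals to $\rk(r)+1$ whose restriction to $D_r$ is onto. For $w\ge r$ put
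\[
w\vDash c\prec d\iff o(c)<o(d),\qquad w\vDash V(c)\iff\rk(w)\le o(c).
\]
Then $w\Vdash U(c)$ iff $\rk(w)<o(c)$, and (R1)--(R3) are clear. Also (R4) holds, since a world of rank at least $o(c)$ sees a world of rank exactly $o(c)$. Layers are antichains, so $r$ satisfies every $\delta_\Box(\chi_j)$. Taking $c\in D_r$ with $o(c)=\rk(r)$, we refute the premise of the rule at $r$.
\end{proof}

\section{Inverting the G\"odel translation}\label{sec:translation}

Let $\varphi$ be a modal formula. Choose $\prec,V,c$ not occurring in it, and for each $n$-ary letter $P$ of $\varphi$ choose a new $(n+1)$-ary letter $\widehat P$.

\begin{definition}
For each subformula $\chi(\bar x)$ of $\varphi$, define an intuitionistic formula $\chi^*(c,\bar x)$ by
\begin{gather*}
P(\bar x)^*=\widehat P(c,\bar x)\vee U(c),\qquad\bot^*=U(c),\qquad(\chi\to\theta)^*=\chi^*\to\theta^*,\\
(\exists x\chi)^*=\exists x\chi^*,\qquad(\Box\chi)^*=U(c)\vee\forall c\,(V(c)\to\chi^*).
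\end{gather*}
Let $\coh(P)$ be the universal closure of
\[
V(c)\wedge V(d)\wedge\widehat P(c,\bar x)\to\widehat P(d,\bar x)\vee U(c)\vee U(d).
\]
With $P$ ranging over the letters and $\chi$ over the subformulas of $\varphi$, put
\[
\varphi^\#\;=\;\rank\wedge\bigwedge_P\coh(P)\wedge\bigwedge_\chi\delta(\chi^*)\wedge V(c)\to\varphi^*.
\]
\end{definition}

The formula $\varphi^\#$ is computable from $\varphi$ in polynomial time. Note that the quantifier $\forall c$ of $\delta(\chi^*)$ binds the variable $c$ of $\chi^*$. A straightforward induction shows that $\iqc\vdash U(c)\to\chi^*$.

\begin{lemma}\label{lem:truth}
Consider a model with root $r$ in which every world lies in some layer. Suppose that, for each letter $P$ of $\varphi$,
\begin{equation}\label{eq:atoms}
w\vDash P(\bar a)\iff w\Vdash\widehat P(c,\bar a)\qquad\text{whenever $w$ lies in layer $c$.}
\end{equation}
Then all subformulas $\chi$ of $\varphi$ are steady iff $r$ forces all the sentences $\delta(\chi^*)$. In that case, for each subformula $\chi$,
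\begin{equation}\label{eq:truth}
w\vDash\chi(\bar a)\iff w\Vdash\chi^*(c,\bar a)\qquad\text{whenever $w$ lies in layer $c$.}
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:truth} holds for $\chi$, then by Lemma~\ref{lem:delta}(1) the formula $\chi$ is steady iff $r\Vdash\delta(\chi^*)$. It therefore suffices to prove \eqref{eq:truth} by induction under either of the two assumptions. In both cases we may use $\delta(\chi^*)$ for the subformulas $\chi$ already treated. Let $w$ lie in layer $c$. The cases of atoms, $\bot$, and $\exists$ are immediate.

If $w\Vdash\chi^*\to\theta^*$, then $w\vDash\chi\to\theta$ by the induction hypothesis. Conversely, if $w\vDash\theta$, then $w\Vdash\theta^*$. If $w\nvDash\chi$, then $w\nVdash\chi^*$, so $\delta(\chi^*)$ gives $w\Vdash\chi^*\to U(c)$. Since $U(c)$ implies $\theta^*$, in either case $w\Vdash\chi^*\to\theta^*$.

Finally, $w\Vdash(\Box\chi)^*(c,\bar a)$ iff $v\Vdash\chi^*(d,\bar a)$ for all $v\ge w$ and $d$ with $v\Vdash V(d)$. This is automatic when $v\Vdash U(d)$. Otherwise $v$ lies in layer $d$, and it is equivalent to $v\vDash\chi(\bar a)$. Since every $v$ lies in some layer, the condition says that $w\vDash\Box\chi(\bar a)$.
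\end{proof}

\begin{theorem}\label{thm:translation}
Let $\M$ be a modal logic containing $\ti^t$.
\begin{enumerate}
\item If $\varphi\in\M$, then $\varphi^\#\in\rho\M$.
\item If $\M$ is ranked and $\varphi^\#\in\rho\M$, then $\varphi\in\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Suppose that $\varphi^\#\notin\rho\M$. Then there is a rooted model of $\M$ whose root $r$, under some assignment, forces the antecedent of $\varphi^\#$ but not $\varphi^*$. Since $U(c)$ implies $\varphi^*$, the root lies in layer $c$. By Lemma~\ref{lem:induction}(2), every world lies in some layer. Reinterpret each letter $P$ of $\varphi$ by
\[
\exists c\,\bigl(V(c)^t\wedge\neg U(c)^t\wedge\widehat P(c,\bar x)^t\bigr).
\]
This gives a model of $\M$, and it does not affect $\varphi^\#$, in which these letters do not occur. By $\coh(P)$, condition \eqref{eq:atoms} holds. Lemma~\ref{lem:truth} yields $r\nvDash\varphi$, so $\varphi\notin\M$.

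(2). Suppose that $\varphi\notin\M$. Let $\chi_1,\dots,\chi_m$ list the subformulas of $\varphi$ together with an atom $P(\bar x)$, in distinct variables, for each letter $P$ of $\varphi$. The corresponding premise of (Rank$_\Box$) is not in $\M$. So there is a rooted model of $\M$ in which all $\chi_j$ are steady and whose root $r$ forces $\rank$, lies in a layer $c$, and refutes $\varphi$. Again every world lies in some layer. Reinterpret $\widehat P(c,\bar x)$ by
\[
\Box\bigl(V(c)^t\to P(\bar x)\vee U(c)^t\bigr).
\]
Steadiness of $P(\bar x)$ gives \eqref{eq:atoms}, which in turn gives $r\Vdash\coh(P)$. By Lemma~\ref{lem:truth}, $r$ forces all $\delta(\chi^*)$ and does not force $\varphi^*$. Thus $\varphi^\#\notin\rho\M$.
\end{proof}

\section{The Blok--Esakia theorem for ranked logics}\label{sec:main}

It remains to show that a ranked superintuitionistic logic has a ranked companion. For this we build models in which the modal language defines no new persistent predicates. We use a sequence of pairs of letters $(\prec_k,V_k)$, and indicate by the index $k$ the corresponding versions of the notions of Section~\ref{sec:ranked}.

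\begin{lemma}\label{lem:canonical}
Let $\L$ be a ranked superintuitionistic logic and $A_0\notin\L$ a sentence. There are pairs $(\prec_k,V_k)$, $k\ge1$, and a rooted intuitionistic model $\K$ such that:
\begin{enumerate}
\item $\K$ forces $\L$ and each $\rank_k$, and refutes $A_0$;
\item for each $k$, every world lies in some $k$-layer;
\item every intuitionistic formula is $k$-steady for all sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate all intuitionistic formulas as $B_1,B_2,\dots$, and put $G_0=\top$. At stage $k$, choose $\prec_k,V_k,c_k$ not occurring in $G_{k-1},A_{k-1},B_1,\dots,B_k$, and put
\[
G_k=G_{k-1}\wedge\rank_k\wedge\bigwedge_{j\le k}\delta_k(B_j)\wedge V_k(c_k),\qquad A_k=A_{k-1}\vee U_k(c_k).
\]
By (Rank), no $G_k\to A_k$ belongs to $\L$. Regard the free occurrences of the $c_k$ in these formulas as constants. By Lemma~\ref{lem:saturation}, there is a saturated theory $\Gamma_0$ that contains all $G_k$ and the universal closures of all members of $\L$, and contains no $A_k$.

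We claim that, for each $k$ and each formula $A(\bar x)$ not containing $c$, the theory $\Gamma_0$ contains
\begin{equation}\label{eq:density}
\forall\bar x\,\bigl(\forall c\,(V_k(c)\to A\vee U_k(c))\to A\bigr).
\end{equation}
Let $H=\forall c\,(V_k(c)\to A\vee U_k(c))$ and $S(c)=\forall\bar x\,(H\wedge V_k(c)\to A)$. Then $\iqc$ proves that $S$ is progressive. Indeed, $H$ and $V_k(c)$ give $A\vee U_k(c)$. In the second case $V_k(d)$ holds for some $d\prec_kc$, and $S(d)$ gives $A$. By $\ti$, we get $S(c_k)\vee U_k(c_k)\in\Gamma_0$. Since $U_k(c_k)\notin\Gamma_0$, we have $S(c_k)\in\Gamma_0$. Together with $V_k(c_k)\in\Gamma_0$, this proves the claim.

Fix a countable set of constants containing those of $\Gamma_0$ and infinitely many others. The worlds of $\K$ are the saturated theories $\Gamma\supseteq\Gamma_0$ that leave infinitely many of these constants unused and have, for each $k$, a constant $e$ with $V_k(e)\in\Gamma$ and $U_k(e)\notin\Gamma$. The order is inclusion, $D_\Gamma$ is the set of constants of $\Gamma$, and an atom holds at $\Gamma$ iff it belongs to $\Gamma$. The root is $\Gamma_0$.

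The usual proof that $\Gamma\Vdash A$ iff $A\in\Gamma$ requires, for $\to$ and $\forall$, the following fact. If $\Sigma\supseteq\Gamma_0$ and $\Sigma\nvdash A$, and if infinitely many constants occur in neither $\Sigma$ nor $A$, then some world contains $\Sigma$ and omits $A$. To prove it, choose distinct unused constants $e_1,e_2,\dots$, leaving infinitely many others. If $\Sigma,V_1(e_1)\vdash A\vee U_1(e_1)$, then generalizing on $e_1$ and using \eqref{eq:density} gives $\Sigma\vdash A$, which is false. Repeating this argument, we obtain for each $k$
\[
\Sigma,V_1(e_1),\dots,V_k(e_k)\nvdash A\vee U_1(e_1)\vee\dots\vee U_k(e_k).
\]
Lemma~\ref{lem:saturation} now provides the required world.

Thus forcing coincides with membership, which gives (1) and (2). Item (3) holds because $\delta_k(B_j)\in\Gamma_0$ for $k\ge j$.
\end{proof}

\begin{lemma}\label{lem:definable}
Let $\K$ be as in Lemma~\ref{lem:canonical} and let $\chi(\bar x)$ be a modal formula. Then $\chi$ is $k$-steady for all sufficiently large $k$, and $\Box\chi$ is equivalent in $\K$ to $B^t$ for some intuitionistic formula $B(\bar x)$.
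\end{lemma}

\begin{proof}
Say that an intuitionistic formula $A(c,\bar x)$ \emph{$k$-represents} $\chi$ if
\[
w\vDash\chi(\bar a)\iff w\Vdash A(c,\bar a)\qquad\text{whenever $w$ lies in the $k$-layer $c$.}
\]
Both assertions follow if $\chi$ has a $k$-representation $A$ for some $k$. For the second, take $B=\forall c\,(V_k(c)\to A\vee U_k(c))$ and use Lemma~\ref{lem:canonical}(2). For the first, let $l$ be so large that $A$ and $U_k(c)$ are $l$-steady, and let $w\le v$ lie in a common $l$-layer. The world $w$ lies in some $k$-layer $c$, and then so does $v$. Since $A(c,\bar a)$ has the same value at $w$ and $v$, so does $\chi(\bar a)$.

We show by induction that every $\chi$ has a $k$-representation for all sufficiently large $k$. Atoms and $\bot$ represent themselves. If $A$ represents $\chi$, then $\exists xA$ represents $\exists x\chi$, and the formula $B$ above represents $\Box\chi$ for every $k$. For $\chi\to\theta$, take $k$ so large that $\chi$ is $k$-steady and $\chi,\theta$ have $k$-representations $A,A'$. A world $w$ in the $k$-layer $c$ forces $A\to U_k(c)$ iff $\chi$ fails at all $v\ge w$ in that layer, that is, iff $\chi$ fails at $w$. Hence $(A\to U_k(c))\vee A'$ is a $k$-representation of $\chi\to\theta$.
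\end{proof}

For a superintuitionistic logic $\L$, let $\sigma^\#\L=\{\varphi:\varphi^\#\in\L\}$.

\begin{theorem}[Esakia and Blok--Esakia theorems for ranked logics]\label{thm:main}
\hfill
\begin{enumerate}
\item The maps $\sigma^\#\colon\Lambda^r(\iqc)\to\Lambda^r(\qsfour)$ and $\rho\colon\Lambda^r(\qsfour)\to\Lambda^r(\iqc)$ are mutually inverse isomorphisms of complete lattices.
\item If $\L$ is ranked, then the modal companions of $\L$, ranked or not, form the interval $[\tau\L,\sigma^\#\L]$ of $\Lambda(\qsfour)$.
\item If $\L$ is ranked, then $\sigma^\#\L$ is the least extension of $\tau\L$ closed under \textup{(Rank$_\Box$)}, and it contains $\QGrz$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Let $\L$ be ranked, let $A_0\notin\L$ be a sentence, and let $\K$ be given by Lemma~\ref{lem:canonical}. If $A\in\L$, then every atom of $A^t$ stands directly under a box. By Lemma~\ref{lem:definable}, each substitution instance of $A^t$ is therefore equivalent in $\K$ to the translation of a substitution instance of $A$. Hence $\tau\L\subseteq\Log(\K)$, while $A_0^t\notin\Log(\K)$.

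Next we check that $\Log(\K)$ is closed under (Rank$_\Box$). Suppose it contains the premise, and let $s$ be a substitution for the letters of $\varphi,\chi_1,\dots,\chi_m$. To see that $s\varphi$ holds in $\K$, we may assume that the parameters of $s$ are new variables. By Lemma~\ref{lem:definable}, there is $k$ such that all $s\chi_j$ are $k$-steady. Extend $s$ by sending $\prec$ to $\prec_k$ and $V$ to $V_k$. The resulting instance of the premise shows that $s\varphi$ holds at each world lying in a $k$-layer, and thus everywhere.

So $\Log(\K)$ is ranked. Intersecting these logics over all sentences $A_0\notin\L$, we obtain a ranked $\M$ with $\rho\M=\L$. Together with Lemma~\ref{lem:rho}, this shows that $\rho$ maps $\Lambda^r(\qsfour)$ onto $\Lambda^r(\iqc)$. By Theorem~\ref{thm:translation}, $\M=\sigma^\#\rho\M$ for every ranked $\M$. Thus the two maps are mutually inverse, and both preserve inclusion.

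(2). Every companion $\M$ of $\L$ contains $\tau\L$, and hence $\ti^t$. By Theorem~\ref{thm:translation}(1), $\M\subseteq\sigma^\#\L$. Conversely, if $\tau\L\subseteq\M\subseteq\sigma^\#\L$, then $\L\subseteq\rho\M\subseteq\L$ by (1).

(3). An extension $\M$ of $\tau\L$ that is closed under the rule is ranked, so $\M=\sigma^\#\rho\M\supseteq\sigma^\#\L$. The last assertion is Proposition~\ref{prop:grz}.
\end{proof}

In particular, $\QGrz^r$ is the greatest modal companion of $\iqc^r$. Also, every ranked logic and its greatest companion reduce to each other in polynomial time. For logics defined by frames we obtain a statement that does not mention the rules.

\begin{corollary}\label{cor:complete}
Let $\mathcal C$ be one of the following:
\begin{enumerate}
\item a class of ample frames;
\item $\mathcal P^c$ for a class $\mathcal P$ of Noetherian posets;
\item $\mathcal P^e$ for a class $\mathcal P$ of Noetherian posets in which all ranks are finite.
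\end{enumerate}
Then $\varphi$ is valid in $\mathcal C$ iff $\varphi^\#$ is, and $\ML(\mathcal C)$ is the greatest modal companion of $\IL(\mathcal C)$. For any two such classes,
\[
\IL(\mathcal C)\subseteq\IL(\mathcal C')\iff\ML(\mathcal C)\subseteq\ML(\mathcal C').
\]
\end{corollary}

\begin{proof}
Since there is no equality, a formula refutable in a frame remains refutable when each $D_w$ is replaced by $D_w\times I$ for a nonempty set $I$. So in (2) and (3) the class has the same logic as its ample members. Now apply Proposition~\ref{prop:ample} and Theorem~\ref{thm:main}.
\end{proof}

Case (1) covers all classes of countable Noetherian frames with infinite constant domains. Case (3) covers the logic of all finite posets, which is not recursively axiomatizable \cite{Skv05}. We end the section by relating ranked logics to the monadic and propositional theories.

\begin{proposition}\label{prop:monadic}
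The one-variable fragments of $\QGrz^r$ and $\iqc^r$ are $\mpgrz$ and $\mpipc$.
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:BBI} and~\ref{thm:main}, it suffices to treat $\QGrz^r$. Its one-variable fragment contains $\mpgrz$ by Proposition~\ref{prop:grz}. Conversely, let a one-variable formula fail on a finite frame $(Y,R,E)$ as in Theorem~\ref{thm:BBI}, at a point of the $E$-class $C_0$.

Take as worlds the sequences $w=(C_0,f_1,C_1,\dots,f_n,C_n)$, ordered by extension, where the $C_i$ are $E$-classes, $C_i\ne C_{i-1}$, and $f_i\colon C_{i-1}\to C_i$ satisfies $yRf_i(y)$ for all $y$. Since $R$ is a partial order and $R\cap E$ is the identity, no class occurs twice in such a sequence. So there are finitely many worlds. Put $D_w=C_0\cup\dots\cup C_n$, and let $\pi_w\colon D_w\to C_n$ send $a\in C_i$ to $f_n\cdots f_{i+1}(a)$.

Each $\pi_w$ is onto, and $\{\pi_v(a):v\ge w\}=R[\pi_w(a)]$. For the nontrivial inclusion, a proper $R$-successor $z$ of $\pi_w(a)$ lies in a class $C\ne C_n$, and every point of $C_n$ has an $R$-successor in $C$. So $w$ can be extended by a map sending $\pi_w(a)$ to $z$. If we pull back the valuation along the maps $\pi_w$, it follows by induction that $w\vDash\chi(a)$ iff $\pi_w(a)\vDash\chi$ for all one-variable $\chi$. Thus our formula fails over a finite poset. The modal logic of finite posets is ranked, and so contains $\QGrz^r$.
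\end{proof}

\begin{proposition}\label{prop:propositional}
Every propositional superintuitionistic logic $\L_0$ is the propositional fragment of a ranked logic.
\end{proposition}

\begin{proof}
Let $H$ be the Heyting algebra of definable upsets of the canonical frame $W$ of $\L_0$. Consider the intuitionistic models over $W$ with constant domain $\NN$ in which, for each letter $P$, the truth sets of the atoms $P(\bar a)$ form a finite subset of $H$. The same then holds for every intuitionistic formula, since quantifiers reduce to finite unions and intersections. So the formulas forced in all these models form a logic $\L$, whose propositional fragment is $\L_0$.

In the proof of Proposition~\ref{prop:ample}, the world $r_i$ forces $V(c_i)$ but not $V(c_j)$ for $j>i\ge1$. As $V$ has only finitely many truth sets, $\prec_r$ is again well founded on $X$. The argument for constant domains gives $\ti\in\L$.

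For (Rank), let $r$ force $G$ but not $A$ in one of these models, and let $h_1,\dots,h_n$ be the truth sets of the instances of the $B_j$. Define an increasing sequence in $H$ by
\[
z_{-1}=\varnothing,\qquad z_k=\bigcap_i\bigl(h_i\cup(h_i\to z_{k-1})\bigr).
\]
By induction, $z_k$ contains every point that lies in at least $n-k$ of the $h_i$. So $z_k=W$ for $k\ge n$. Interpret $\prec$ as $<$ and $V(k)$ as $z_k$. Then $U(k)$ is $z_{k-1}$, and (R1)--(R3) and all $\delta(B_j)$ hold. So does (R4), because $\ipc$ proves $\bigl(\bigwedge_i(p_i\vee(p_i\to q))\to q\bigr)\to q$. Since $r$ lies in some layer, the premise of the rule fails.
\end{proof}

\section{Logics of finite depth}

For $n\ge1$, let $\BD_n$ be the intuitionistic logic of all frames over posets whose chains have at most $n$ elements. It is finitely axiomatizable (see \cite{Yok89}), although we will not need this. Above $\BD_n$ the layers can be defined by formulas, and the theorems take their classical form.

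\begin{theorem}\label{thm:depth}
The map $\sigma\colon\Lambda(\BD_n)\to\Lambda(\sigma\BD_n)$ is an isomorphism with inverse $\rho$. The modal companions of each $\L\in\Lambda(\BD_n)$ form the interval $[\tau\L,\sigma\L]$.
\end{theorem}

\begin{proof}
We let the names of layers range over $\{1,\dots,n\}$ instead of over individuals. Thus each of $V$, $S$, and $\widehat P$ becomes a family of $n$ letters, with one argument fewer. Quantifiers over names become finite conjunctions and disjunctions, $d\prec c$ is $\top$ if $d<c$ and $\bot$ otherwise, and $\rank$ is $\top$. A formula with a free name belongs to a logic if all $n$ of its instances do. Call a logic \emph{$n$-ranked} if it satisfies Definition~\ref{def:ranked} in this reading. Note that $\ti$ is now a theorem of $\iqc$.

The proof of Theorem~\ref{thm:main}, including the lemmas on which it rests, never uses (R1)--(R4). It uses that names are individuals only in choosing the fresh symbols $c_k$ and $e_k$ in Lemma~\ref{lem:canonical}. At each of these choices we now have a conjunction of $n$ instances that is not derivable, and we pick a name whose instance is not derivable. So Theorem~\ref{thm:main} holds for $n$-ranked logics. We show that all extensions of $\BD_n$ and of $\sigma\BD_n$ are $n$-ranked.

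For finite sets $\mathcal B_1,\dots,\mathcal B_n$ of intuitionistic formulas, define sentences
\[
Z_0=\bot,\qquad Z_i=\bigwedge_{B\in\mathcal B_i}\forall\bar x\,\bigl(B\vee(B\to Z_{i-1})\bigr).
\]
Then $\iqc\vdash Z_{i-1}\to Z_i$. By induction on $i$, every world of rank less than $i$ forces $Z_i$. Hence $Z_n\in\BD_n$.

Let $\L\supseteq\BD_n$ contain the premise of (Rank). Take $\mathcal B_i=\{B_1,\dots,B_m\}$ for all $i$, and substitute $Z_i$ for $V(i)$. Then $U(i)$ becomes equivalent to $Z_{i-1}$, and each $\delta(B_j)$ becomes provable. So $\L$ contains $G\wedge Z_i\to A\vee Z_{i-1}$ for all $i$. Since $Z_n\in\L$ and $Z_0=\bot$, it contains $G\to A$.

Now let $\M\supseteq\sigma\BD_n$, let $\varphi$ fail at the root of a model of $\M$, and let $\chi_1,\dots,\chi_m$ be given. Let $\mathcal B_i$ consist of atoms $P_{ij}^+(\bar x)$ and $P_{ij}^-(\bar x)$, $j\le m$, with new letters. Successively for $i=1,\dots,n$, interpret
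\[
P_{ij}^+\text{ by }\chi_j\vee Z_{i-1}^t,\qquad P_{ij}^-\text{ by }\neg\chi_j\vee Z_{i-1}^t,\qquad V(i)\text{ by }Z_i^t.
\]
The result is a model of $\M$. It forces $Z_n$, so the root lies in some layer. To refute the premise of (Rank$_\Box$), it remains to verify $\delta_\Box(\chi_j)$.

Let $w$ lie in layer $i$, let $\bar a\in D_w$, and write $p^\pm$ for $P_{ij}^\pm(\bar a)$. Suppose that both $\Box p^+$ and $\Box p^-$ fail at $w$. As $w\Vdash Z_i$, both fail at every $v\ge w$ in layer $i$. Any $v\ge w$ refuting $p^+$ lies in layer $i$, and so sees a world $v'$ refuting $p^-$. Then $v'$ lies in layer $i$ and satisfies $p^+\wedge\neg\Box p^+$. Hence $\Box(p^+\to\Box p^+)\to p^+$ holds everywhere above $w$. By $\grz$ we get $w\vDash\Box p^+$, a contradiction. Thus $\M$ is $n$-ranked.

Finally, each $\L\supseteq\BD_n$ has a greatest companion, which contains $\grz$ and is its only $n$-ranked companion. So $\sigma\L$ is a companion of $\L$, and being $n$-ranked, it is the greatest one. Each $\M\supseteq\sigma\BD_n$ is an $n$-ranked companion of $\rho\M\supseteq\BD_n$, and therefore equals $\sigma\rho\M$.
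\end{proof}

\section{Two counterexamples}

We first show that the finiteness of ranks cannot be dropped from Corollary~\ref{cor:complete}(3). Let $W=\{r,b,a_0,a_1,\dots\}$ be ordered by
\[
r<b,\qquad r<\dots<a_2<a_1<a_0.
\]
Let $W^+$ be obtained by adding a point $u$, incomparable with $b$, such that $r<u<a_n$ for all $n$. Both posets are Noetherian.

\begin{theorem}\label{thm:expanding}
The classes $\{W^+\}^e$ and $\{W,W^+\}^e$ have the same intuitionistic logic and different modal logics. Thus $\rho$ is not one-to-one on the Kripke complete extensions of $\QGrz$.
\end{theorem}

\begin{proof}
We show that an intuitionistic formula refutable over $W$ is refutable over $W^+$. Given an intuitionistic model over $W$, view its part over $\{a_n:n\in\NN\}$ as a two-sorted classical structure, with one sort $(\NN,\le)$ for the worlds and one for the individuals. Forcing of each formula is definable in this structure. Pass to an elementary extension containing nonstandard integers.

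Define a model over $W^+$ as follows. The worlds $r$ and $b$ are unchanged. The world $a_n$ receives the domain and the atoms that $n$ has in the extension. We put $D_u=\bigcap_nD_{a_n}$, and let an atom hold at $u$ iff it holds at all $a_n$. Only standard worlds lie above a standard world, so forcing at $a_n$ agrees with forcing at $n$ in the extension. In particular, it is unchanged for the old individuals.

We claim that $u$ forces a formula with parameters in $D_u$ iff all $a_n$ do. One direction is persistence, and we prove the other by induction. The cases of atoms, $\bot$, $\wedge$, $\to$, and $\forall$ are immediate. If all $a_n$ force a disjunction, then one disjunct is forced at infinitely many of them, and hence at all. If all $a_n$ force $\exists xA$, then by overspill so does a nonstandard world of the extension. A witness at that world belongs to $D_u$ and is a witness at every $a_n$. This proves the claim. It follows that $u$ imposes no new condition in the clauses for $\to$ and $\forall$ at $r$. By induction, $r$ forces the same formulas as before, and the first assertion follows.

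To separate the modal logics, let $\alpha=\Box\Diamond\neg q$, let $x\lhd y$ abbreviate $\Diamond(\Box P(y)\wedge\neg\Box P(x))$, and let $\fin$ be the conjunction of $\exists x\forall y\,\neg(x\lhd y)$ and
\[
\forall y\,\Bigl(\exists x\,(x\lhd y)\to\exists x\,\bigl(x\lhd y\wedge\neg\exists z\,(x\lhd z\wedge z\lhd y)\bigr)\Bigr).
\]
Suppose that the worlds above $w$ form a Noetherian chain. Then the sets $T_w(x)=\{v\ge w:v\vDash\Box P(x)\}$, for $x\in D_w$, are well ordered by inclusion, and $w\vDash x\lhd y$ iff $T_w(x)\subsetneq T_w(y)$. So $w\vDash\fin$ iff there are finitely many of these sets. Put
\[
\psi=\Diamond\Box q\wedge\Diamond\Box\neg q\wedge\forall x\exists y\,\Diamond(\alpha\wedge x\lhd y)\wedge\Box(\alpha\to\fin).
\]
Over $W$, take the constant domain $\NN$, let $q$ hold only at $b$, and let $P(i)$ hold exactly at the $a_n$ with $n<i$. Then $\alpha$ holds exactly at the $a_n$, and $r\vDash\psi$.

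Suppose that $\psi$ holds at a world of a model over $W^+$. By the first two conjuncts, this world is $r$, and $q$ holds at exactly one of $a_0$ and $b$. So $\alpha$ holds exactly at the worlds $v\ge w$, where $w$ is $u$ or $b$. The third conjunct gives $x_0,x_1,\dots\in D_r$ with $T_w(x_0)\subsetneq T_w(x_1)\subsetneq\cdots$. This contradicts $w\vDash\fin$. Thus $\neg\psi$ is valid over $W^+$ but not over $W$.
\end{proof}

Our translation adds an argument to each predicate letter, which cannot be done with one variable. Indeed, the Blok--Esakia theorem fails for the amended monadic calculus. In the next theorem, $\rho$ and $\sigma$ denote the monadic versions of these maps.

\begin{theorem}\label{thm:monadic failure}
There are Kripke complete extensions $\M\subsetneq\M'$ of $\mpgrz$ with $\rho\M=\rho\M'$. Consequently, $\sigma\colon\Lambda(\mpipc)\to\Lambda(\mpgrz)$ is not onto.
\end{theorem}

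\begin{proof}
Let $Y=(\omega+1)\times(\NN\cup\{+,-\})$. We call $\mu$ the \emph{level} of $(\mu,i)$, and call this point \emph{signed} if $i\in\{+,-\}$. Let $E$ relate points of equal level. Let $(\mu,i)R(\nu,j)$ iff the two points are equal, or $\nu<\mu$ and either $i=j$ or both are signed. This defines an $\ms$-frame $\G$. For $k\in\NN$, let $\G_k$ be obtained by identifying $(\mu,+)$ with $(\mu,-)$ whenever $k<\mu<\omega$. The quotient map is a p-morphism for $R$ and $E$. Let $\M$ be the logic of $\G$ and $\M'$ the logic of all the $\G_k$, so that $\M\subseteq\M'$.

Since $R$ is a Noetherian partial order, $\G$ validates $\grz$. Suppose that a point does not force $\forall p$, and let $y$ be a point of least level not forcing $p$. Then $y$ forces $p\to\forall p$ but not $\forall p$. So the original point does not force the antecedent of $\cas$. Thus $\mpgrz\subseteq\M$.

Let an intuitionistic formula fail in $\G$ under a persistent valuation. A letter that fails at a signed point fails at both signed points of every greater level. So, for large $k$, each letter of the formula has the same value at $(\mu,+)$ and $(\mu,-)$ whenever $k<\mu<\omega$. The formula then fails in $\G_k$. Hence $\rho\M=\rho\M'$.

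Put $s=\Diamond\Box q\wedge\Diamond\Box\neg q$ and $a=\forall p_1\wedge\exists s$. Let $\psi$ be the conjunction of
\begin{itemize}
\item[(a)] $\exists s$;
\item[(b)] $\Box\forall\bigl(\exists s\to\exists(s\wedge p_2)\wedge\exists(s\wedge\neg p_2)\bigr)$;
\item[(c)] $\Box\forall\bigl(a\to\exists(\neg s\wedge\Box p_3)\bigr)$;
\item[(d)] $\forall\bigl(\neg s\to\Diamond(a\wedge\neg p_3)\bigr)$.
\end{itemize}
In $\G$, let $q$ hold only at $(0,+)$, let $p_1$ hold at the finite levels, let $p_2$ hold at the points $(\mu,+)$, and let $p_3$ hold at the points $(\mu,i)$ with $\mu\le i\in\NN$. Then $s$ holds exactly at the signed points of positive level, $a$ holds exactly at the positive finite levels, and $\psi$ holds at level $\omega$.

Suppose that $\psi$ holds at level $\mu$ of $\G_k$ under some valuation. Only the signed points of positive level see two maximal points, and they all see the same two. So by (a), $\mu>0$ and $s$ holds exactly at these points. By (b), every positive level up to $\mu$ has two signed points, whence $\mu\le k$. By (d), $a$ holds at some level up to $\mu$. Let $\nu$ be the greatest such level, and note that $\nu>0$. By (c), $(\nu,i)\vDash\Box p_3$ for some $i\in\NN$. Then $(\mu,i)$ violates (d). Hence $\neg\psi\in\M'\setminus\M$.

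Finally, if $\M'=\sigma\L$, then $\L\subseteq\rho\M'=\rho\M$, so $\M'\subseteq\M$, a contradiction.
\end{proof}

\section{Conclusions}

The counterexamples of \cite{BC24a,BC24b} might suggest that the theory of modal companions can only deteriorate as variables are added. Theorem~\ref{thm:main} shows that additional variables also provide a remedy, since they can name the ranks of worlds. On Noetherian posets with constant domains, the intuitionistic and modal predicate languages define exactly the same classes, and the intuitionistic logic of a class determines its modal logic. Theorem~\ref{thm:expanding} shows what can go wrong with expanding domains: one can insert a world of limit rank without changing what the other worlds force.

The isomorphism of Theorem~\ref{thm:main} is compatible with the propositional one. If $\L$ is ranked and has propositional fragment $\L_0$, then the propositional fragment of $\sigma^\#\L$ is a companion of $\L_0$ containing $\mathsf{Grz}$. It is therefore the image of $\L_0$ under the Blok--Esakia isomorphism. By Proposition~\ref{prop:propositional}, every $\L_0$ arises in this way.

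\begin{remark}
Ranked logics contain $\cas$, so our results do not apply to $\iqc$ itself. We also leave the following questions open.
\begin{enumerate}
\item Is $\sigma^\#\L=\sigma\L$ for every ranked $\L$? By Theorem~\ref{thm:depth}, this holds when $\L$ has finite depth.
\item Can $\iqc^r$ be finitely axiomatized without the rule (Rank)?
\item Does the intuitionistic logic of all Noetherian posets with expanding domains have a greatest modal companion?
\end{enumerate}
\end{remark}

\begin{thebibliography}{BC24b}

\bibitem[BBI23]{BBI23} G.~Bezhanishvili, K.~Brantley, and J.~Ilin. Monadic intuitionistic and modal logics admitting provability interpretations. \emph{J. Symb. Log.} 88 (2023), 427--467.

\bibitem[BC24a]{BC24a} G.~Bezhanishvili and L.~Carai. Failure of the Blok--Esakia Theorem in the monadic setting. \emph{Ann. Pure Appl. Logic} 176 (2025), no.~4. arXiv:2405.09401.

\bibitem[BC24b]{BC24b} G.~Bezhanishvili and L.~Carai. Failure of Esakia's theorem in the monadic setting. arXiv:2409.05607, 2024.

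\bibitem[BC25]{BC25} G.~Bezhanishvili and L.~Carai. Esakia's theorem for the amended monadic intuitionistic calculus. arXiv:2512.18111, 2025.

\bibitem[Blo76]{Blo76} W.~J. Blok. \emph{Varieties of interior algebras}. PhD thesis, University of Amsterdam, 1976.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev. \emph{Modal logic}. Oxford University Press, 1997.

\bibitem[Esa76]{Esa76} L.~Esakia. On modal companions of superintuitionistic logics. In \emph{VII Soviet Symposium on Logic}, Kiev, 1976. In Russian.

\bibitem[Esa79]{Esa79} L.~Esakia. On the variety of Grzegorczyk algebras. In \emph{Studies in nonclassical logics and set theory}, Nauka, Moscow, 1979. In Russian.

\bibitem[FF86]{FF86} R.~C. Flagg and H.~Friedman. Epistemic and intuitionistic formal systems. \emph{Ann. Pure Appl. Logic} 32 (1986), 53--60.

\bibitem[Fri78]{Fri78} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher set theory}, Lecture Notes in Math. 669, Springer, 1978.

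\bibitem[Gab81]{Gab81} D.~M. Gabbay. An irreflexivity lemma with applications to axiomatizations of conditions on tense frames. In \emph{Aspects of philosophical logic}, Reidel, 1981.

\bibitem[GSS09]{GSS09} D.~M. Gabbay, V.~B. Shehtman, and D.~P. Skvortsov. \emph{Quantification in nonclassical logic}, Vol.~1. Elsevier, 2009.

\bibitem[Ino92]{Ino92} T.~Inou\'e. Flagg and Friedman's translation is not faithful. \emph{Z. Math. Logik Grundlag. Math.} 38 (1992), 551--554.

\bibitem[MT48]{MT48} J.~C.~C. McKinsey and A.~Tarski. Some theorems about the sentential calculi of Lewis and Heyting. \emph{J. Symb. Log.} 13 (1948), 1--15.

\bibitem[Skv05]{Skv05} D.~Skvortsov. The superintuitionistic predicate logic of finite Kripke frames is not recursively axiomatizable. \emph{J. Symb. Log.} 70 (2005), 451--459.

\bibitem[Skv06]{Skv06} D.~Skvortsov. On non-axiomatizability of superintuitionistic predicate logics of some classes of well-founded and dually well-founded Kripke frames. \emph{J. Logic Comput.} 16 (2006), 685--695.

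\bibitem[TT84]{TT84} G.~Takeuti and S.~Titani. Intuitionistic fuzzy logic and intuitionistic fuzzy set theory. \emph{J. Symb. Log.} 49 (1984), 851--866.

\bibitem[Yok89]{Yok89} S.~Yokota. Axiomatization of the first-order intermediate logics of bounded Kripkean heights I. \emph{Z. Math. Logik Grundlag. Math.} 35 (1989), 415--421.

\end{thebibliography}

\end{document}
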